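\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The moduli space of $5$-pointed curves of genus $14$ is uniruled}
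\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\mm_{14,5}$ is uniruled, by studying curves with two pencils of degree $8$ that share four points. The results in the literature for this genus stop at three marked points.
\end{abstract}

\maketitle

\section{Introduction}

By work of Harris, Mumford, Eisenbud and Logan \cite{HM}, \cite{EH}, \cite{Lo}, only finitely many of the complex moduli spaces $\mm_{g,n}$ with $g\geq 4$ fail to be of general type. It is an open problem to decide which of them are uniruled. Genus $14$ is the last one in which a unirational parametrization of $\mm_g$ has been published, namely that of Verra \cite{Ve}. His construction also gives the unirationality of $\mm_{14,2}$, see \cite{BCF}, and Agostini and Barros \cite{AB} later proved that $\mm_{14,3}$ is uniruled. In the other direction, $\mm_{14,n}$ is of general type for $n\geq 10$, see \cite{Lo}, \cite{F} and the table in \cite{AB}. We prove the following.

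\begin{introtheorem}\label{main}
The moduli space $\mm_{14,5}$ is uniruled.
\end{introtheorem}

The general fibre of a map forgetting one point is a curve of genus $14$, so it follows that $\mm_{14,n}$ is uniruled for all $n\leq 5$. We make no claim for $n\geq 6$.

By \cite{BDPP}, it suffices to show that the canonical class is not pseudo-effective. Farkas and Verra have done this for other moduli spaces with pencils that sweep out only a divisor, see \cite{FV1}, and \cite{FV2} for pencils on canonical surfaces. The pencils used here sweep out a locus of codimension \emph{three}, whose normal bundle is negative along them. The main point is to show that they still meet every effective divisor non-negatively.

\subsection{Four points in a minimal pencil}
A general curve $C$ of genus $14$ has finitely many pencils $A$ of degree $8$. Let $\cZ_4$ be the space of tuples $(C,A,x_1,\ldots,x_4)$ such that the four points lie in one divisor of $|A|$. Its image in $\mm_{14,4}$ has codimension $3$. The line bundle $\omega_C\otimes A^{\vee}$ embeds $C$ in $\PP^6$, where five quadrics link it to a curve $B$ of genus $8$. If we fix $B$ and the four points, the linked curves form a $5$-dimensional projective space. A line in this space gives a rational curve $\Gamma$ in $\mm_{14,4}$ with
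\begin{equation}\label{eq:gamma}
\Gamma\cdot\lambda=21,\qquad \Gamma\cdot\delta_{\mathrm{irr}}=140,\qquad \Gamma\cdot\psi_i=1\quad (1\leq i\leq 4).
\end{equation}
Following Agostini and Barros \cite[Section 2]{AB}, we add a fifth point by letting it move on a multisection of the family over $\Gamma$, in our case a hyperplane section. This gives a curve $\Theta$ in $\mm_{14,5}$, of degree $18$ over $\Gamma$, with
\begin{equation}\label{eq:theta}
\begin{gathered}
\Theta\cdot\lambda=18\cdot 21,\qquad \Theta\cdot\delta_{\mathrm{irr}}=18\cdot 140,\\
\Theta\cdot\psi_i=18\quad (1\leq i\leq 4),\qquad \Theta\cdot\psi_5=52.
\end{gathered}
\end{equation}
Both curves miss all the other boundary divisors.

\begin{introtheorem}\label{movable}
Every effective divisor on $\mm_{14,4}$ has non-negative degree on $\Gamma$. Every effective divisor on $\mm_{14,5}$ has non-negative degree on $\Theta$.
\end{introtheorem}

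The reason is that the image of $\cZ_4$ crosses itself, at curves where the same four points lie in divisors of two different pencils. We call a point of $\cZ_4$ a \emph{crossing} if a second branch passes through its image transversally, see Definition \ref{def:crossing}.

\begin{introtheorem}\label{crossing}
For a Zariski dense set of choices of $(B,x_1,\ldots,x_4)$, the $5$-dimensional family of linked curves contains a crossing.
\end{introtheorem}

To prove Theorem \ref{crossing}, we smooth the union of an elliptic quartic and a curve of genus $6$ meeting it in eight points. The transversality we need becomes a statement about functions on these eight points, which we check by hand.

Theorem \ref{movable} then follows from a comparison of multiplicities. If a divisor $\fD$ on $\mm_{14,4}$ has multiplicity $m$ along $\cZ_4$, the leading term of its equation has degree $\Gamma\cdot\fD+m$ on $\Gamma$. The divisor has the same multiplicity along the second branch, so this leading term vanishes to order $m$ at a crossing. Passing $\Gamma$ through the crossing gives $\Gamma\cdot\fD\geq 0$, and the argument for $\Theta$ is the same. (For a swept locus of codimension one, the contribution of a second branch is pointed out in \cite[Section 8]{FV2}.) Finally, (\ref{eq:theta}) gives $\Theta\cdot K_{\mm_{14,5}}=-2$, which implies Theorem \ref{main}.

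\section{The linkage construction in genus $14$}

We work over $\CC$. Local statements about moduli spaces refer to the moduli stacks. We set $V:=H^0(\PP^6,\OO_{\PP^6}(1))$.

\subsection{The spaces $\cZ_n$ and $\cH$}
Let $\cG$ be the stack of degree $8$ maps $f\colon C\to\PP^1$, up to automorphisms of $\PP^1$, such that $C$ is a stable curve of genus $14$ and the line bundle $A:=f^*\OO_{\PP^1}(1)$ satisfies $H^1(C,A^2)=0$. Then $h^0(A^2)=3$, hence $h^0(A)=2$ by the base point free pencil trick. Since $f^*T_{\PP^1}=A^2$, the map $f$ extends over every deformation of $C$, uniquely up to automorphisms of $\PP^1$. Thus $\cG\to\mm_{14}$ is \'etale.

For $n=4,5$, let $\cZ_n$ parametrize a point of $\cG$ together with distinct smooth points $x_1,\ldots,x_n\in C$, such that $f$ is unramified at $x_1,\ldots,x_4$ and
\begin{equation}\label{eq:Z}
f(x_1)=f(x_2)=f(x_3)=f(x_4).
\end{equation}
We always write $X:=x_1+\cdots+x_4$, and we denote by $s_0\in H^0(C,A)$ a non-zero section vanishing on $X$. The stack $\cZ_n$ is smooth over $\cG$ and has dimension $36+n$. It is irreducible, because the Hurwitz space is irreducible and a general cover has monodromy group $\mathfrak{S}_8$. By (\ref{eq:Z}), the forgetful map
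$$\iota\colon\cZ_n\longrightarrow\mm_{14,n}$$
is unramified with normal bundle $\cN^{\oplus 3}$, where $\cN$ is the line bundle with fibres $T_{f(x_1)}\PP^1$.

The line bundle $L:=\omega_C\otimes A^{\vee}$ has degree $18$, and $h^0(C,L)=7$.

\begin{definition}\label{def:H}
Let $\cH$ be the space of points of $\cZ_4$, together with an identification $H^0(C,L)\cong V$ up to scalars, satisfying the following open conditions.
\begin{enumerate}
\item[(H1)] $L$ is very ample, $H^1(C,L^2)=0$, and the map $\Sym^2V\to H^0(C,L^2)$ is surjective. Its kernel $W$ then has dimension $28-23=5$.
\item[(H2)] The determinant $j$ of the Jacobian map
$$J\colon W\otimes\OO_C\longrightarrow N^{\vee}_{C/\PP^6}\otimes L^2$$
vanishes identically on no component of $C$.
\end{enumerate}
\end{definition}

By adjunction, $j\in H^0(C,L^2\otimes A^{\vee})$. The space $\cH$ is open in a $PGL(7)$-torsor over $\cZ_4$, and it is non-empty by Proposition \ref{prop:pencil} below. Hence it is smooth and irreducible of dimension $88$. Since $A=\omega_C(-1)$, we may view its points and tangent vectors as those of the Hilbert scheme of $4$-pointed curves in $\PP^6$.

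\subsection{The curves $\Gamma$ and $\Theta$}
Smooth non-special curves $B\subseteq\PP^6$ of degree $14$ and genus $8$ form an irreducible family of dimension $21+8+48=77$. We use the following result.

\begin{theorem}[Verra {\cite[Sections 2 and 5]{Ve}}]\label{thm:verra}
A general such curve $B$ is projectively normal, and its homogeneous ideal is generated by quadrics.
\end{theorem}

Thus $U_B:=H^0(\cI_B(2))$ has dimension $7$. Since $h^0(\cI_B(3))=49$, the multiplication map
\begin{equation}\label{eq:nosyz}
V\otimes U_B\longrightarrow H^0(\cI_B(3))
\end{equation}
is an isomorphism.

Four general quadrics in $U_B$ cut out a surface $S$. It is smooth off $B$ by Bertini's theorem, and along $B$ because $N^{\vee}_{B/\PP^6}(2)$ is globally generated of rank $5$. If $H$ is the hyperplane class, then $K_S=H$ and $B^2=0$. The remaining quadrics of $U_B$ define the complete, base point free net $|2H-B|$. Its members $C$ have arithmetic genus $14$ and satisfy
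$$C^2=8,\qquad H\cdot C=18,\qquad B\cdot C=28.$$
In particular, the base locus of a general hyperplane $U'\subseteq U_B$ consists of $B$ and eight further reduced points.

Let $\xi=(U_B,U',x_1,\ldots,x_4)$, where $B$ and $U'$ are general and the $x_i$ are four of these eight points. Giving $\xi$ is the same as giving $(B,x_1,\ldots,x_4)$, and $\xi$ depends on $83$ parameters. Let $\PP_{\xi}\cong\PP^5$ be the space of hyperplanes $W\subseteq U'$. A general $W\in\PP_{\xi}$ cuts out $B\cup C_W$, where $C_W$ is a smooth connected curve through $x_1,\ldots,x_4$.

Pencils of such curves are studied in \cite{AB} by degeneration. We give a direct proof of the facts that we need.

\begin{proposition}\label{prop:pencil}
For general $\xi$, the assignment $W\mapsto(C_W,x_1,\ldots,x_4)$ defines a rational map $\PP_{\xi}\dashrightarrow\cH$. Its domain of definition $\PP^{\circ}_{\xi}$ has complement of codimension at least $2$. As $\xi$ varies, the images of these maps contain a dense Zariski open subset of $\cH$.
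\end{proposition}

\begin{proof}
A general line in $\PP_{\xi}$ is a general pencil in the net $|2H-B|$ on a general surface $S$ as above. We must show that \emph{every} member $C$ of this pencil gives a point of $\cH$, with $A=\OO_C(C)$ and $L=\OO_C(1)$.

\smallskip
\noindent\textbf{(i)} \emph{The curve $C$ is reduced and connected.}
The quadrics in $U_B$ define a generically finite morphism $\phi\colon\mathrm{Bl}_B(\PP^6)\to\PP^6$. A prime divisor contracted by $\phi$ would have degree zero on the preimage of a general line. It cannot be the exceptional div, which has degree $28$ there. It would therefore come from a hypersurface of degree $a$ and multiplicity $b$ along $B$ with $18a=28b$, so $a\geq 14$. But this hypersurface would be a component of the Jacobian of the seven quadrics, which has degree $7$. Hence $\phi$ contracts no divisor, and its positive-dimensional fibres lie over a set of dimension at most $3$.

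A general plane misses this set, so the net defines a finite map $S\to\PP^2$. The curve $C$ is the preimage of a line through a general point $o\in\PP^2$, over which the map is \'etale. Therefore $C$ is reduced and connected, it does not contain $B$, and $|A|$ is unramified at the points $x_i$. Moreover, $\omega_C=L\otimes A$ is ample and globally generated.

\smallskip
\noindent\textbf{(ii)} \emph{The cohomological conditions hold.}
Since $H^1(\OO_S)=0$, we have $h^0(A)=2$ and $h^0(L)=7$. As $H\cdot(H-C)<0$, it follows that $H^0(L)=V$. By (\ref{eq:nosyz}), the map $V\otimes H^0(\OO_S(C))\to H^0(\OO_S(H+C))$ is injective. Dividing both sides by $H^0(\OO_S(H))=V$, we find that $V\otimes H^0(A)\to H^0(\omega_C)$ is injective. By the base point free pencil trick and Serre duality, this says that $H^1(A^2)=0$.

The degree zero line bundle $\OO_B(B)=\omega_B(-1)$ is non-trivial, so $h^0(\OO_S(B))=1$. Also $h^2(\OO_S(B))=h^0(\OO_S(H-B))=0$ and $\chi(\OO_S(B))=1$. The sequence
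$$0\longrightarrow\OO_S(B)\longrightarrow\OO_S(2H)\longrightarrow L^2\longrightarrow 0$$
now gives (H1). The section $j$ vanishes exactly on the divisor cut out by $B$ on $C$, which gives (H2).

\smallskip
\noindent\textbf{(iii)} \emph{The curve $C$ is nodal.}
By (ii), the embedded curve $C$ determines the pair $(B,W)$, and these pairs depend on $77+10=87$ parameters. The curve $C$ is reduced with planar singularities, so non-nodal curves have codimension at least $2$ in its versal deformation. As $H^1(A^2)=0$, deforming $(C,A)$ is the same as deforming $C$. Hence the non-nodal curves satisfying (i) and (ii) depend, as embedded curves, on at most $37+48=85$ parameters. They have codimension at least $2$ in the Grassmannian $G(5,U_B)$, and a general line avoids them.

\smallskip
Finally, the pairs $(\xi,W)$ depend on $88=\dim\cH$ parameters and are determined by their images in $\cH$. This proves the last assertion.
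\end{proof}

Let $\Gamma\subseteq\PP^{\circ}_{\xi}$ be any complete line whose general member is smooth. The total space of the family over $\Gamma$ is an irreducible surface mapping to $\PP^6$. Let $\Theta$ be the preimage of a general hyperplane. It avoids the four marked points and the nodes of the fibres, so it maps to $\cZ_5$.

\begin{proposition}\label{prop:numbers}
The curves $\Gamma$ and $\Theta$ satisfy (\ref{eq:gamma}) and (\ref{eq:theta}), and they meet no boundary divisor other than $\Delta_{\mathrm{irr}}$. Moreover,
$$\Gamma\cdot\cN=-1\qquad\text{and}\qquad\Theta\cdot\cN=-18.$$
\end{proposition}

\begin{proof}
The fibres have no separating nodes, because $\omega_C=L\otimes A$ is globally generated. The number $\Theta\cdot\psi_5$ is the degree on $\Gamma$ of the Deligne pairing $\langle\omega,\OO(1)\rangle$. The other intersection numbers of $\Theta$ are $18$ times those of $\Gamma$. Thus all the numbers come from line bundles on $\PP^{\circ}_{\xi}$. These extend to $\PP_{\xi}$, so we may assume that $\Gamma$ is general.

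The total space is then the blow-up $\widetilde{S}$ of $S$ at eight points. We have $\chi(\OO_S)=8$ and $K_S^2=16$, so $c_2(\widetilde{S})=88$. Therefore
$$\Gamma\cdot\lambda=8+13=21,\qquad\Gamma\cdot\delta_{\mathrm{irr}}=88+4\cdot 13=140.$$
The marked sections are among the exceptional curves $E_1,\ldots,E_8$, so $\Gamma\cdot\psi_i=1$. If $F$ is a fibre, then $\omega_{\widetilde{S}/\Gamma}=H+\sum E_i+2F$, whence $\Theta\cdot\psi_5=16+2\cdot 18=52$.

The targets of the maps $f$ are the lines through $o\in\PP^2$. They form the ruled surface $\mathrm{Bl}_o(\PP^2)$, on which $f(x_1)$ traces out the exceptional curve. Hence $\Gamma\cdot\cN=-1$.
\end{proof}

\section{The second branch of $\cZ_4$}

\begin{definition}\label{def:crossing}
A point $p\in\cZ_n$ with smooth underlying curve is a \emph{crossing} if there is a holomorphic map from a germ of a manifold
$$\iota'\colon(Z',0)\longrightarrow(\cM_{14,n},\iota(p))$$
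whose image lies in the closure of $\iota(\cZ_n)$, and such that
$$d\iota'(T_0Z')+d\iota(T_p\cZ_n)=T_{\iota(p)}\cM_{14,n}.$$
\end{definition}

The precise content of Theorem \ref{crossing} is that, for a Zariski dense set of $\xi$, some point of $\PP^{\circ}_{\xi}$ maps to a crossing of $\cZ_4$. In this section we reduce it to an infinitesimal statement at a single point of $\cH$.

\subsection{The linkage fibration}
We first extend the families $\PP_{\xi}$ to all of $\cH$, without assuming that the five quadrics cut out a curve. For $h\in\cH$, let $U'\subseteq U\subseteq\Sym^2V$ be the preimages of the subspaces
$$\CC\cdot js_0\ \subseteq\ j\cdot H^0(C,A)\ \subseteq\ H^0(C,L^2).$$
They have dimensions $6$ and $7$, and we obtain a morphism
$$\rho\colon\cH\longrightarrow\mathrm{Fl}(6,7;\Sym^2V)\times(\PP^6)^4,\qquad h\longmapsto(U,U',x_1,\ldots,x_4).$$
For a general $W\in\PP_{\xi}$, the section $j$ cuts out $B\cap C_W$. Hence $\rho$ maps $\PP^{\circ}_{\xi}$ to $\xi$.

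For $c\in W^{\vee}$, the adjugate of $J$ multiplied by $s_0$ gives a normal vector field $\nu_c\in H^0(C,N_{C/\PP^6}(-X))$ such that
\begin{equation}\label{eq:nu}
\nu_c(Q)=c(Q)\,js_0\qquad\text{for all }Q\in W.
\end{equation}
Let $\cT_h$ be the $5$-dimensional space of these fields, viewed as first order deformations in which the points $x_1,\ldots,x_4\in\PP^6$ do not move.

\begin{lemma}\label{lem:rho}
For every $h\in\cH$ we have $\Ker(d\rho_h)=\cT_h$. In particular, $\rho$ has constant rank $83$. The map $h\mapsto W$, from a fibre of $\rho$ to the space of hyperplanes in $U'$, is \'etale.
\end{lemma}

\begin{proof}
At a general point of $\cH$, equation (\ref{eq:nu}) describes the tangent space of $\PP_{\xi}$, so $\cT_h$ is tangent to $\cH$ and is killed by $d\rho$. Since $\cH$ is smooth and irreducible and $\cT_h$ varies algebraically, the same is true at every point.

Conversely, a vector in $\Ker(d\rho_h)$ moves $W$ inside $U'$, and so defines an element of $\mathrm{Hom}(W,U'/W)\cong\CC^5$. If this element is zero, the corresponding normal field kills $W$, and it vanishes by (H2). Thus $\Ker(d\rho_h)$ injects into a $5$-dimensional space, and all the claims follow.
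\end{proof}

\subsection{A criterion for crossings}
Consider pairs $(h,D)$, where $h\in\cH$ and $D=d_1+\cdots+d_4$ consists of four distinct smooth points of $C$ outside $X$. Suppose that $|X+D|$ is a base point free pencil. Then $h^0(X+d_1+d_2+d_3)=1$, so near this pair the spaces
$$\cV:=H^0\bigl(C,\omega_C(-X-d_1-d_2-d_3)\bigr)$$
form a vector bundle of rank $7$. The locus where $X+D$ moves in a pencil is the zero locus of the evaluation map
$$\ev\colon\cV\longrightarrow\omega_{C|d_4}.$$

\begin{definition}\label{def:transverse}
Such a pair $(h,D)$ is \emph{transverse} if $C$ is smooth and the derivative of $\ev$ has rank $7$ on the $9$-dimensional space of tangent vectors lying over $\cT_h$.
\end{definition}

This is an open condition on the zero locus of $\ev$.

\begin{proposition}\label{prop:criterion}
If a transverse pair exists, then Theorem \ref{crossing} holds.
\end{proposition}

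\begin{proof}
We first show that a transverse pair $(h,D)$ gives a crossing. The map $\ev$ is also defined on the space of tuples $(C,x_1,\ldots,x_4,D)$ over $\cM_{14,4}$. Let $Z'$ be the germ of its zero locus there. The derivative of $\ev$ is already surjective on the vectors lying over $T\cZ_4$. Hence $Z'$ is smooth, and its map to $\cM_{14,4}$ is transverse to $\iota$. A point of $Z'$ gives a degree $8$ cover of $\PP^1$ having $x_1,\ldots,x_4$ as unramified points of one fibre. The space of all such pointed covers is irreducible, so $Z'$ maps into the closure of $\iota(\cZ_4)$.

Next, let $\Sigma$ be the zero locus of $\ev$ over $\cH$. Near $(h,D)$ it is smooth, and the map $(h',D')\mapsto\rho(h')$ has rank $83$ on it. By Lemma \ref{lem:rho}, every fibre of $\rho$ passing near $h$ therefore contains a point $h'$ that belongs to a transverse pair. By Proposition \ref{prop:pencil}, this applies to $\rho^{-1}(\xi)$ for a Zariski dense set of $\xi$.

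It remains to see that $h'$ comes from $\PP^{\circ}_{\xi}$. By Lemma \ref{lem:rho}, the germ of $\rho^{-1}(\xi)$ at $h'$ maps isomorphically onto a germ in $\PP_{\xi}$. For general $W$ in this germ, the corresponding curve is smooth and connected, has degree $18$, and lies in $B\cup C_W$. So it equals $C_W$. Thus the rational map $\PP_{\xi}\dashrightarrow\cH$ is regular on this germ and takes the value $h'$.
\end{proof}

\section{Transverse pairs}

We now construct a transverse pair by smoothing a reducible curve $R\cup T$, where $R$ is elliptic and $T$ has genus $6$.

\subsection{Eight points on an elliptic curve}
We consider the following data:
\begin{itemize}
\item a curve $R$ of genus one with a reduced divisor $N$ of degree $8$;
\item line bundles $L_R$ and $A_R$ of degree $4$ with $L_R\otimes A_R=\omega_R(N)$, and independent sections $s_1,s_2\in H^0(A_R)$;
\item a map $z=(z_1,z_2,z_3)\colon N\to\CC^3\setminus\{0\}$;
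\item two ternary quadratic forms $q_1,q_2$ such that
\begin{equation}\label{eq:match}
s_1\,q_2(z)=s_2\,q_1(z)\qquad\text{on }N.
\end{equation}
\end{itemize}
We require (\ref{eq:match}) to impose eight independent conditions on $(q_1,q_2)$. We allow $R$ to be an irreducible nodal curve, with $N$ in its smooth locus. The data are then parametrized by a vector bundle over an irreducible base.

General data can be obtained by choosing $R,N,L_R,s_1,s_2,q_1,q_2$ generally, and then choosing each $z(n)$ generally on the conic defined by (\ref{eq:match}). Indeed, the points $[z(n)]$ are then eight general points of the quintic del Pezzo surface
\begin{equation}\label{eq:dP}
Y:=\{s_1q_2=s_2q_1\}\subseteq\PP^1\times\PP^2,
\end{equation}
so they impose independent conditions on the $11$-dimensional space $H^0(\OO_Y(1,2))$.

Let $\res\colon(L_R\otimes A_R)_{|N}\to\CC$ be the sum of the residues. If two vectors $l,l'$ are orthogonal to $z(n)$ for the standard bilinear form on $\CC^3$, we define the scalar $[l,l']$ by
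$$l\times l'=[l,l']\,z(n).$$
By (\ref{eq:match}) and Euler's formula, the vector
$$\mathbf{m}:=s_1\nabla q_2(z)-s_2\nabla q_1(z)\in(A_{R|N})^{\oplus 3}$$
is orthogonal to $z$. We set
\begin{align*}
\cK&:=\Ker\bigl\{L_R^{\oplus 3}\xrightarrow{\ \cdot z\ }L_{R|N}\bigr\},\\
\Lambda&:=\bigl\{l\in H^0(\cK):\res[l,\mathbf{m}]=0\bigr\},\\
\Psi&:=\Ker\bigl\{\pi\colon L_{R|N}\to\CC^6\bigr\},\qquad\text{where }\ \pi(\psi):=\bigl(\res(\psi z_is_k)\bigr)_{i\leq 3,\,k\leq 2}.
\end{align*}
We write $[\Lambda,\Lambda]\subseteq L^2_{R|N}$ for the span of the brackets of elements of $\Lambda$.

\begin{lemma}\label{lem:data}
General data have the following properties.
\begin{enumerate}
\item The map $H^0(L_R)^{\oplus 3}\to L_{R|N}$ is surjective, so that $h^0(\cK)=4$. Moreover, $\dim\Lambda=3$.
\item The map $\pi$ is surjective. A general $\psi\in\Psi$ has no zero on $N$, and for general $\psi\in\Psi$ and $y\in H^0(L_R)$ one has
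\begin{equation}\label{eq:span}
[\Lambda,\Lambda]+\psi\cdot H^0(L_R)+y\cdot\Psi=L^2_{R|N}.
\end{equation}
\item If $l^1,l^2,l^3$ is a basis of $\Lambda$, then $\det(l^1,l^2,l^3)\in H^0(L_R^3)$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The parameter space is irreducible and (1) and (2) are open conditions, so for these one example suffices. Let $R$ be the $u$-line with $0$ and $\infty$ identified, and let $N=\{u^8=1\}$. Set
$$y:=1+2u^4,\qquad s_1:=2-u^4,\qquad s_2:=u,$$
and define the two line bundles by
$$H^0(L_R)=\langle y,u,u^2,u^3\rangle,\qquad H^0(A_R)=\langle s_1,u,u^2,u^3\rangle.$$
A product $p$ of two such sections corresponds to the section $p\,du/\bigl(u(u^8-1)\bigr)$ of $\omega_R(N)$. All restrictions to $N$ lie in the ring $\CC[u]/(u^8-1)$, and $\res$ is the constant coefficient in the basis $1,u,\ldots,u^7$. We take
$$z=(1,u,u^3),\qquad q_1=3z_1z_2,\qquad q_2=2z_2^2+z_3^2.$$
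Both sides of (\ref{eq:match}) equal $3u^2$. The products $s_2z_iz_k$ are $u,u^2,u^3,u^4,u^5,u^7$. Together with $s_1z_1^2$ and $s_1z_2^2$ they span the ring, so the eight conditions are independent.

The image of $H^0(L_R)^{\oplus 3}$ contains $u,\ldots,u^6$, as well as $y$ and $yu^3$, so it is the whole ring. A basis of $H^0(\cK)$ is
$$l^1=(0,u^3,-u),\quad l^2=(u,-y,2u^2),\quad l^3=(u^3,-u^2,0),\quad l^4=(u^2,-u,0).$$
Since $z_1=1$, we have $[l,l']=l_2l'_3-l_3l'_2$. From $\mathbf{m}=(-3u^2,\ 5u-4u^5,\ 4u^3-2u^7)$ we compute
\begin{align*}
[l^1,\mathbf{m}]&=3u^2,&[l^2,\mathbf{m}]&=2u^7-10u^3,\\
[l^3,\mathbf{m}]&=2u-4u^5,&[l^4,\mathbf{m}]&=2-4u^4.
\end{align*}
Hence $\Lambda=\langle l^1,l^2,l^3\rangle$, which proves (1). Furthermore,
$$[l^1,l^2]=-u,\qquad[l^1,l^3]=-u^3,\qquad[l^2,l^3]=2u^4.$$

The six products $z_is_k$ are
$$2-u^4,\quad 2u-u^5,\quad 2u^3-u^7,\quad u,\quad u^2,\quad u^4.$$
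They are independent, so $\pi$ is surjective. Its kernel is $\Psi=\langle\psi,u^2\rangle$, where $\psi:=2u+u^5$ has no zero on $N$. Finally,
\begin{gather*}
\psi y=4u+5u^5,\qquad\psi u^2=2u^3+u^7,\qquad\psi u^3=1+2u^4,\\
\psi u=2u^2+u^6,\qquad yu^2=u^2+2u^6.
\end{gather*}
These five elements and $u,u^3,u^4$ span the ring. This proves (2).

Property (3) fails in this example, so we argue separately. We use Atiyah's description \cite{At} of vector bundles on a smooth elliptic curve $R$. Let $\cK_0$ be a stable bundle of rank $3$ and degree $4$. Then $\cK_0^{\vee}\otimes L_R$ is stable of slope $8/3$, hence globally generated. Three general sections give a map $\cK_0\to L_R^{\oplus 3}$ whose determinant has eight simple zeros. Thus $\cK_0$ arises as $\cK$ for some $N$ and $z$, and therefore $\cK$ is stable for general data.

A subbundle of $\cK$ of rank $r\leq 2$ is then a sum of indecomposable bundles of slope at most $1$, so it has at most $r$ independent sections. Any three independent sections of $\cK$ therefore generate it generically.
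\end{proof}

\subsection{The construction of the reducible curve}
We fix general data. In particular, $R$ is smooth, $L_R\not\cong A_R$, and $\langle s_1,s_2\rangle$ is base point free. Let $\sigma\in H^0(L_R\otimes A_R)$ be a section with divisor $N$.

Let $T\in|-2K_Y|$ be a general curve through the eight points $[z(n)]$ of the surface (\ref{eq:dP}). It is a general member of this linear system, hence a smooth curve of genus $6$. Let $A_T$ and $M$ be the line bundles of degrees $4$ and $6$ pulled back from $\PP^1$ and $\PP^2$. Restriction from $Y$ gives
\begin{equation}\label{eq:T}
\begin{gathered}
H^0(A_T)=\langle s_1,s_2\rangle,\qquad H^0(M)=\langle z_1,z_2,z_3\rangle,\\
\omega_T=M\otimes A_T,\qquad H^0(\omega_T)=H^0(M)\otimes H^0(A_T).
\end{gathered}
\end{equation}
It follows that $H^0(M\otimes A_T^{\vee})=0$. Therefore $M^2=\omega_T\otimes(M\otimes A_T^{\vee})$ is very ample. Also, $\Sym^2H^0(M)$ is a hyperplane in the $7$-dimensional space $H^0(M^2)$.

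We glue $R$ and $T$ along $N$ and obtain a stable curve
$$C_0:=R\cup T$$
of genus $1+6+7=14$. The two maps given by $(s_1:s_2)$ agree on $N$ and define a map $f\colon C_0\to\PP^1$ of degree $8$. For $x_1,\ldots,x_4$ we take the points of a general fibre of $f_{|R}$. We have $L_{|R}=L_R$ and $L_{|T}=M(N)$.

A section of $L\otimes A^{\vee}$ vanishes on $R$, and hence also on $T$. So $H^1(A^2)=0$, and we have a point of $\cZ_4$. The sections of $L$ that vanish on $R$ form the space $H^0(M)$. Thus $V=H^0(L)$ has a basis $y_0,\ldots,y_3,z_1,z_2,z_3$ in which the $y_i$ restrict to a basis of $H^0(L_R)$. We use this basis to regard elements of $H^0(L_R)$ as linear forms on $\PP^6$.

\begin{proposition}\label{prop:C0}
The pointed curve $C_0$ defines a point $h_0\in\cH$. Its space of quadrics has a basis $Q_1,\ldots,Q_5$ with the following properties. The quadrics $Q_4,Q_5$ cut out $R$ in $\PP^3=\{z=0\}$, and
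\begin{equation}\label{eq:Q}
Q_a\equiv l^a\cdot z\pmod{\Sym^2\langle z_1,z_2,z_3\rangle}\qquad(a=1,2,3),
\end{equation}
where $l^1,l^2,l^3$ is a basis of $\Lambda$. Up to a non-zero constant,
\begin{equation}\label{eq:j}
j_{|R}=\det(l^1,l^2,l^3)/\sigma.
\end{equation}
\end{proposition}

\begin{proof}
The sheaf $L^2$ has a filtration $M^2\subseteq M^2(N)\subseteq L^2$, with quotients $L_{R|N}$ and $L_R^2$. Hence $H^1(L^2)=0$. The quadrics in the $y_i$ span $H^0(L_R^2)$. By Lemma \ref{lem:data}(1), the quadrics $l\cdot z$ with $l\in H^0(L_R)^{\oplus 3}$ span $L_{R|N}$. It remains to study the induced map
\begin{equation}\label{eq:last}
H^0(\cK)\longrightarrow H^0(M^2)/\Sym^2H^0(M)\cong\CC,\qquad l\longmapsto l\cdot z.
\end{equation}

Suppose that $l$ lies in its kernel. After adding linear forms in $z$ to the entries of $l$, we obtain $v\in H^0(T,M(N))^{\oplus 3}$ with $v_{|N}=l_{|N}$ and $v\cdot z=0$ on $T$. The formula for $\mathbf{m}$ defines an element of $H^0(T,M\otimes A_T)^{\oplus 3}$, which is also orthogonal to $z$ everywhere on $T$. The $z_i$ have no common zero as sections of $M$, so $[v,\mathbf{m}]$ is a section of $\omega_T(N)$. The residue theorem on $T$ gives $\res[l,\mathbf{m}]=0$.

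Thus the kernel of (\ref{eq:last}) lies in the hyperplane $\Lambda$. So (\ref{eq:last}) is surjective, with kernel $\Lambda$. This shows that $\Sym^2V\to H^0(L^2)$ is surjective, and that its kernel has a basis of the stated form.

The linear system $|L|$ embeds $R$ in $\{z=0\}$ and maps $T\setminus N$ to the complement of this space. It embeds $T\setminus N$, because every section of the very ample bundle $M^2$ is the restriction of a quadric. At $n\in N$, the curve $T$ leaves $\{z=0\}$ in the non-zero normal direction $z(n)$. Hence $L$ is very ample, and (H1) holds.

On $R\setminus N$, the Jacobian map $J$ is block triangular. The block of $Q_4,Q_5$ is invertible, and the other block has rows $l^1,l^2,l^3$. Since $\det N^{\vee}_{C_0/\PP^6}$ restricts on $R$ to $(\det N^{\vee}_{R/\PP^6})(-N)$, we get (\ref{eq:j}). By Lemma \ref{lem:data}(3), $j_{|R}$ is a non-zero section of a line bundle of degree $4$. It cannot vanish at all eight nodes, so $j_{|T}\neq 0$ as well. This is (H2).
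\end{proof}

\subsection{The smoothing}
For a general $y\in H^0(L_R)$, let $D_y$ be its divisor on $R$. The rational function
$$g:=\frac{\sigma}{s_0\,y}$$
on $R$ has divisor $N-X-D_y$. We extend it by zero to $T$. Then $H^0(C_0,\OO(X+D_y))=\langle 1,g\rangle$ is a base point free pencil, so $\ev$ is defined near $(h_0,D_y)$ and vanishes there.

\begin{proposition}\label{prop:exist}
There are transverse pairs arbitrarily close to $(h_0,D_y)$.
\end{proposition}

\begin{proof}
\textbf{(i)} \emph{The smoothing parameters.}
Let $v\in T_{h_0}\cH$. Since $L_R\not\cong A_R$, the points $x_1,\ldots,x_4$ span $\{z=0\}$. There is therefore a unique first order correction of $z_1,z_2,z_3$ by linear forms in the $y_i$ for which they vanish at the deformed points. Let $\dot z$ be the derivative along $R\setminus N$ of these corrected forms.

Then $\dot z$ is a rational section of $L_R^{\oplus 3}$ that vanishes on $X$. By the usual description of the normal bundle of a nodal curve \cite[Section 3]{HH}, it has at most simple poles on $N$. Its polar part at $n$ is a multiple of $z(n)$, and it is non-zero exactly when $v$ smooths this node. Hence we can write
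$$(\sigma\dot z/s_0)_{|N}=\tau(v)\,z,\qquad\tau(v)\in L^2_{R|N}.$$
The linear map $\tau$ is surjective, because $\cH\to\mm_{14}$ is smooth.

Take $v=\nu_c\in\cT_{h_0}$, where $c$ is dual to $Q_1$. Here the points $x_i$ do not move. Equations (\ref{eq:nu}), (\ref{eq:Q}) and (\ref{eq:j}) give
$$l^1\cdot\dot z=s_0\det(l^1,l^2,l^3)/\sigma,\qquad l^2\cdot\dot z=l^3\cdot\dot z=0.$$
So $\sigma\dot z/s_0=l^2\times l^3$, that is, $\tau(\nu_c)=[l^2,l^3]$. Permuting the indices, we obtain
\begin{equation}\label{eq:tauT}
[\Lambda,\Lambda]\subseteq\tau(\cT_{h_0}).
\end{equation}

\smallskip
\noindent\textbf{(ii)} \emph{The local equations.}
We trivialize the universal curve analytically near the four points of $D_y$. A nearby pair is then written $(h,D)$, with $D$ a divisor on $R$. We use coordinates $(y',w)$ for $D$. Here $w$ is the class of $\OO_R(D)\otimes L_R^{\vee}$, the section $y'$ varies in an affine chart of $|L_R|$, and $(y',0)$ corresponds to $D_{y'}$.

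At $h=h_0$ and for every $D$, the space $\cV$ contains the six sections $z_is_k$, which span $H^0(\omega_T)$ by (\ref{eq:T}). We extend them to a local frame of $\cV$, and write $\ev=(E,E_7)$ accordingly, with $E$ taking values in $\CC^6$. These six sections vanish on $R$, so
$$E(h_0,D)=0\qquad\text{for all }D.$$
The seventh section restricts on $R$ to a generator of $H^0\bigl(\omega_R(N-X-d_1-d_2-d_3)\bigr)$. This line bundle has degree $1$, so $E_7(h_0,\cdot)$ vanishes simply along $\{w=0\}$.

We now differentiate $E$ at $(h_0,D_{y'})$ in a direction $v\in T_{h_0}\cH$. Put $g':=\sigma/(s_0y')$. The functional $\sum_{d\in D_{y'}}\Res_d(g'\,\cdot)$ kills $H^0(\omega_{C_0}(-X))$, and its coefficient at $d_4$ is non-zero. Hence, up to a non-zero factor, the derivative of $\ev(\eta)$ is obtained by applying this functional to the derivative of any first order extension of $\eta$ as a section of $\omega(-X)$.

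For $\eta=z_is_k$, the correction in (i) provides such an extension, with derivative $\dot z_is_k$ along $R$. The residue theorem on $R$ gives
$$\sum_{d\in D_{y'}}\Res_d\bigl(g'\dot z_is_k\bigr)=-\res\bigl(\tau(v)\,z_is_k/y'\bigr).$$
We solve $E_7=0$ for $w$ and substitute the result in $E$. This yields a holomorphic map $\widehat{E}(h,y')$ with
\begin{equation}\label{eq:dE}
\widehat{E}(h_0,y')=0,\qquad d_h\widehat{E}(h_0,y')(v)=a(y')\,\pi\bigl(\tau(v)/y'\bigr),
\end{equation}
where $a$ is a nowhere vanishing function.

\smallskip
\noindent\textbf{(iii)} \emph{The choice of a smoothing direction.}
We choose coordinates on $\cH$ centred at $h_0$. By (\ref{eq:dE}), the map
$$G(\epsilon,v,y'):=\epsilon^{-1}\widehat{E}(\epsilon v,y')$$
is holomorphic, and $G(0,v,y')=a(y')\,\pi(\tau(v)/y')$. Let $\psi\in\Psi$ be general, and choose $v_0$ with $\tau(v_0)=y\psi$. Then $G(0,v_0,y)=0$. At this point, the derivative of $G$ on $\cT_{h_0}\oplus T_y|L_R|$ is
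$$(\dot v,\dot y)\longmapsto a(y)\,\pi\Bigl(\frac{\tau(\dot v)-\psi\dot y}{y}\Bigr).$$
It is surjective by (\ref{eq:tauT}) and Lemma \ref{lem:data}(2).

The implicit function theorem gives zeros $(\epsilon,v_{\epsilon},y_{\epsilon})$ of $G$ that tend to $(0,v_0,y)$. They correspond to zeros $(h_{\epsilon},D_{\epsilon})$ of $\ev$, where $h_{\epsilon}=\epsilon v_{\epsilon}$. Let $\epsilon\neq 0$ be small. The curve underlying $h_{\epsilon}$ is smooth, since $y\psi$ has no zero on $N$. The pencil $|X+D_{\epsilon}|$ is still base point free.

Finally, we have $d_h\widehat{E}=d_vG$ and $d_{y'}\widehat{E}=\epsilon\,d_{y'}G$, and $\cT_{h_{\epsilon}}$ tends to $\cT_{h_0}$. Hence $d\widehat{E}$ is surjective on $\cT_{h_{\epsilon}}\oplus T_{y_{\epsilon}}|L_R|$. Since $\partial E_7/\partial w\neq 0$, the pair $(h_{\epsilon},D_{\epsilon})$ is transverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crossing}]
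Combine Propositions \ref{prop:criterion} and \ref{prop:exist}.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $n\in\{4,5\}$, let $\fD$ be an effective divisor on the stack $\mm_{14,n}$, and let $m\geq 0$ be its multiplicity at a general point of $\iota(\cZ_n)$. Its multiplicity is then at least $m$ at every point of the closure of $\iota(\cZ_n)$. The terms of order $m$ of its local equations define a non-zero section of
$$\iota^*\OO(\fD)\otimes\Sym^m\bigl((\cN^{\vee})^{\oplus 3}\bigr)$$
over $\cZ_n$. This bundle is a sum of copies of one line bundle, and we choose a non-zero component
$$\varphi\in H^0\bigl(\cZ_n,\iota^*\OO(\fD)\otimes\cN^{-m}\bigr).$$

\begin{lemma}\label{lem:mult}
The section $\varphi$ vanishes to order at least $m$ at every crossing.
\end{lemma}

\begin{proof}
Choose local coordinates $(u,w)\in\CC^3\times\CC^{36+n}$ centred at the image of the crossing, such that the given branch of $\iota(\cZ_n)$ is $\{u=0\}$. Write the equation of $\fD$ as $F=F_m+F_{m+1}+\cdots$, where $F_k$ is homogeneous of degree $k$ in $u$.

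The map $u\circ\iota'$ is a submersion. So for every $b\in\CC^3$ there is an arc $(tb,w(t))$ in $\iota'(Z')$ with $w(0)=0$, and $F$ has multiplicity at least $m$ along it. For $t\neq 0$, the function $t^{-m}F(tu,w)$ therefore has multiplicity at least $m$ at $(b,w(t))$. Letting $t\to 0$, we find that $F_m$ has multiplicity at least $m$ at $(b,0)$. Since $b$ is arbitrary, every coefficient of $F_m$ vanishes to order at least $m$ at $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{movable}]
By Theorem \ref{crossing} and Proposition \ref{prop:pencil}, we can choose $\xi$ such that $\PP^{\circ}_{\xi}$ contains a crossing $p$ and $\varphi$ does not vanish identically over $\PP^{\circ}_{\xi}$. Let $\Gamma$ be a general line through $p$. It lies in $\PP^{\circ}_{\xi}$, whose complement has codimension at least $2$. So Proposition \ref{prop:numbers} applies to it.

If $n=4$, then $\varphi_{|\Gamma}$ is a non-zero section of a line bundle of degree $\Gamma\cdot\fD+m$. By Lemma \ref{lem:mult}, it vanishes to order at least $m$ at $p$. Hence $\Gamma\cdot\fD\geq 0$.

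If $n=5$, then every point of $\cZ_5$ over $p$ is a crossing: one pulls back $Z'$ under the smooth map that forgets $x_5$. A general hyperplane section $\Theta$ contains $18$ such points, and $\varphi$ vanishes identically on none of its components. Therefore
$$\Theta\cdot\fD+18m\geq 18m.$$

In both cases the numerical class of the curve is given by Proposition \ref{prop:numbers}, so it does not depend on the choices that we made.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{HM} and \cite{Lo}, the canonical class of the coarse moduli space is
$$K_{\mm_{14,5}}=13\lambda+\psi_1+\cdots+\psi_5-2\delta-\delta_{1:\emptyset},$$
where $\delta$ is the total boundary class and $\delta_{1:\emptyset}$ is the class of unmarked elliptic tails. Proposition \ref{prop:numbers} gives
$$\Theta\cdot K_{\mm_{14,5}}=18\,(13\cdot 21+4-2\cdot 140)+52=-2.$$
By Theorem \ref{movable}, $K_{\mm_{14,5}}$ is not pseudo-effective. It is the push-forward of the canonical class of any projective resolution, which is therefore not pseudo-effective either. A smooth projective variety with this property is uniruled \cite[Corollary 0.3]{BDPP}.
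\end{proof}

\end{document}
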